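# Lubricants with expansive freezing: exact bounds on friction at all areas and velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional lattice model of a lubricated contact, built from core-softened potentials, which can freeze either normally or expansively. We prove that the free energy barrier to sliding decreases with load in the expansive case and increases in the normal case, for every film thickness and contact area. In the expansive case, beyond an explicit load, the friction force lies between two linear functions of the velocity, at all velocities. Stick-slip motion is absent once the driving spring exceeds a stiffness that is exponentially small in the thickness. For a stiff spring, the effective viscosity is at most twice that of the bulk liquid. This establishes within the model a rule that Jagla proposed on the basis of simulations.

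---

Whether a small mechanical contact slides smoothly is decided by a few molecular layers of lubricant. Simple liquids tend to solidify in such a gap. They then advance by stick-slip motion (SSM), which leaves a finite friction force at vanishing velocity [1]. Water can instead retain nearly its bulk viscosity down to molecular thicknesses [2].

Jagla related this behavior to expansive freezing [3,4]. He sheared a two-layer film of core-softened particles at two points of their phase diagram. He found SSM where freezing is normal, and friction linear in the velocity where it is expansive. He interpreted the load as a local pressure, and proposed that expansive freezing implies good lubrication in general.

Later simulations showed that the response of water also depends on the walls [5], and that load can reduce friction through other mechanisms [6,7]. Continuum theories describe SSM through a phenomenological order parameter [8]. To our knowledge, the proposed rule has not been derived for any microscopic model. Simulation alone cannot settle it: only a finite range of velocities is accessible, and commensurate walls can be pinned even by a fluid film when the area is large [9].

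In this paper we prove the rule for a family of lattice models with arbitrary radial potentials. The results hold for any number of layers and are uniform in the contact area. They replace the observation of linear friction by two-sided bounds valid at every velocity, and they give a load and a spring stiffness that suffice to exclude SSM.

The molecules occupy a simple cubic lattice of spacing $a$. Each carries a phase $\theta_i$, its displacement along the sliding direction in units in which the period is $2\pi$. Similar phase models have been used for shear flow [10]. A contact $e$ between nearest neighbors has a length $h$ and a phase difference $\theta_e$. It is either *loose*, with energy $V_0(h)$, or *locked*, with energy $V_1(h)+T\kappa(1-\cos\theta_e)$. We set $k_B=1$ and fix $\kappa\ge2$. The potentials $V_0,V_1$ have hard cores and are bounded below, but are otherwise arbitrary.

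The volume is $a^2\sum_e h_e$, as in the compressible lattice of Baker and Essam [11]. Bonds that carry their own volume are also familiar from lattice models of water [12]. At pressure $p$, integration over $h$ gives $Q_j=\int dh\,e^{-[V_j(h)+pa^2h]/T}$. Up to a constant, each contact then has the weight

$$w(\theta)=1+z\,e^{\kappa(\cos\theta-1)},\qquad z=Q_1/Q_0 . \tag{1}$$

Differentiation gives

$$\frac{\partial\ln z}{\partial p}=-\frac{\Delta}{T},\qquad \Delta=a^2\big(\langle h\rangle_1-\langle h\rangle_0\big). \tag{2}$$

The bulk is a crystal when $m=\langle\cos\theta_i\rangle>0$, in the infinite-volume limit with the boundary phases fixed at zero. Given the phases, contacts are locked independently with probability less than $z$. For $z<1/5$, path counting shows that locked clusters are finite. They rotate freely, so $m=0$. We show below that $m$ is nondecreasing in $z$ and positive for $z\ge e^\kappa$. Freezing therefore occurs at some $z_c\in[1/5,e^\kappa]$.

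The volume per site is $3(a^2\langle h\rangle_0+x\Delta)$, where $x$ is the fraction of locked contacts. By convexity, $x$ is nondecreasing in $z$. Any volume jump on freezing thus has the sign of $\Delta$, and pressure melts the crystal when $\Delta>0$. We call freezing *expansive* if $\Delta>0$ and *normal* if $\Delta<0$. Nothing below depends on the order of the transition.

Both signs arise from the potential of Ref. [3]. Let $V_0$ have a hard core at $\sigma$, followed by a ramp that falls from $\varepsilon$ to zero at $\alpha\sigma$. Let a locked contact represent a particle nested on the outer shells of its neighbors. We give it a hard core at $h_1\in(\sigma,\alpha\sigma)$ and a constant statistical weight $z_0<1/5$. Integration by parts gives

$$\frac{z_0}{z}=\int e^{pa^2(h_1-h)/T}\,d\Pi(h),\qquad \Pi=e^{-V_0/T}, \tag{3}$$

where $d\Pi$ is a probability measure with an atom at $\sigma$. Hence $\ln z$ is concave in $p$, and $\Delta$ increases with $p$. Moreover $z\to z_0$ as $p\to0$, and $z\to0$ as $p\to\infty$. At $pa^2=\varepsilon/[(\alpha-1)\sigma]$,

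$$z=\frac{z_0}{1+\varepsilon/T}\exp\frac{\varepsilon(\alpha\sigma-h_1)}{(\alpha-1)\sigma T},$$

which diverges as $T\to0$. At low temperature the crystal therefore occupies a bounded interval of pressures. Freezing is normal at the lower end and expansive at the upper end, as near points **A** and **B** of Ref. [3].

We confine the model between two (111) walls. There are $n\ge1$ mobile layers of $N$ sites, in a periodic cell of side of order $\sqrt N$. Layers $0$ and $n+1$ are the walls, with phases $0$ and $X$. Each mobile site has three contacts with the layer below, three with the layer above, and none within its own layer. The contacts form $3N$ straight rows running from wall to wall. We orient all $\theta_e$ upward.

The upper wall is laterally rigid and transmits the same normal force to every row. The walls fix the lateral spacing, so every change of volume is a change of the gap. Under a hydrostatic pressure $P$ and an excess load $L$ per unit area, each contact is thus described by Eq. (1) at $p=P+L$. Jagla's local pressure interpretation is exact in this geometry.

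From now on energies are in units of $T$. We write

$$U=-\ln w,\qquad H=\sum_eU(\theta_e),\qquad Z(X)=\int e^{-H}d\theta .$$

The free energy opposing a displacement of the wall is $G(X)=-\ln[Z(X)/Z(0)]$. Our first result determines its dependence on load.

**(I)** *For all $n$, $N$ and $X\not\equiv0 \pmod{2\pi}$, $G(X)$ is positive and strictly increasing in $z$. At $X=0$, all $\langle\cos\theta_i\rangle$ and $\langle\cos(\theta_i-\theta_j)\rangle$ are nondecreasing in $z$. By Eq. (2), load lowers the barrier and the order of the film wherever $\Delta>0$, and raises them wherever $\Delta<0$.*

The proof uses the duplicate variables of Ginibre and of Messager, Miracle-Solé and Pfister [13], with a moment condition of the kind introduced by Wells [14]. Consider two weights $w=\int d\nu(J)e^{J\cos\theta}$ and $w'=\int d\nu'(J)e^{J\cos\theta}$, with $J\ge0$. Write $w\succeq w'$ if

$$M_{rs}=\iint d\nu(J)\,d\nu'(J')\,(J+J')^r(J-J')^s\ge0$$

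for all integers $r,s\ge0$. Only odd $s$ needs checking, and $w\succeq w$ by symmetry.

Take one replica $\theta$ with weight $w$ and zero boundary phases. Take another, $\theta'$, with weight $w'$ and arbitrary boundary phases. Put $\theta=\phi-\psi$ and $\theta'=\phi+\psi$. This substitution preserves the uniform measure, and $\phi=\psi=\theta'/2$ on the boundary. For each contact,

$$w(\theta_e)w'(\theta'_e)=\sum_{r,s}\frac{M_{rs}}{r!\,s!}(\cos\phi_e\cos\psi_e)^r(\sin\phi_e\sin\psi_e)^s. \tag{4}$$

If $w\succeq w'$, the product over contacts is a sum of terms $f(\phi)f(\psi)$, with real $f$ and nonnegative coefficients. Hence the two-replica average $(A,B)=\langle A(\phi)\overline{B(\psi)}\rangle$ is a positive semidefinite Hermitian form. For any integer vector $b$,

$$\langle\cos b\cdot\theta\rangle-\langle\cos b\cdot\theta'\rangle=2(\sin b\cdot\phi,\ \sin b\cdot\phi)\ge0 . \tag{5}$$

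Exchanging $w$ and $w'$ multiplies $M_{rs}$ by $(-1)^s$. So $Z_w(0)Z_{w'}(X)-Z_{w'}(0)Z_w(X)$ is twice the sum of the integrated terms whose total power $\sum_e s_e$ is odd. Each of these is nonnegative, which gives

$$G_w(X)\ge G_{w'}(X). \tag{6}$$

For Eq. (1), $\nu=\delta_0+y\delta_\kappa$ with $y=ze^{-\kappa}$. If $y>y'$, then $M_{rs}=(y-y')\kappa^{r+s}>0$ for odd $s$, so Eqs. (5) and (6) apply. To see that Eq. (6) is strict, take the term with one sine and $n$ cosines along a single row. Its coefficient is positive, and its average over $\phi$ is $2^{-n}\sin(X/2)\ne0$. Finally, $y'=0$ gives $G_{w'}=0$. This proves (I), and also the monotonicity of $m$.

For a normal lubricant, load drives the film toward the crystal. There the barrier decays no faster than the inverse of the thickness.

**(II)** *At every interior point of the region $m>0$ in the $(y,\kappa)$ plane, there is a constant $C>0$, independent of $n$, such that*

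$$\liminf_{N\to\infty}\frac{G(X)}{N}\ge C\,\frac{\sin^2(X/2)}{n+1}. \tag{7}$$

Choose $0<K_0\le\kappa/2$ such that $y'=y-K_0/(\kappa-K_0)\ge0$. Define

$$w_K=e^{K\cos\theta}\big[1+y'e^{(\kappa-2K_0)\cos\theta}\big],\qquad 0\le K\le K_0 .$$

For the pair $w,w_{K_0}$ and odd $s$,

$$M_{rs}\ge y(\kappa+K_0)^r(\kappa-K_0)^s-K_0^{r+s}-y'(\kappa-K_0)^{r+s}\ge0 .$$

Thus $w\succeq w_{K_0}$. If $y\ge1$ we may take $K_0=\kappa/2$, and $w_{K_0}$ is then the XY model with coupling $\kappa/2\ge1$. That model is ordered in three dimensions for couplings above $0.51$ [15]. This proves the earlier claim that $m>0$ for $z\ge e^\kappa$.

To prove (II), take $K_0$ so small that the weight $w_{K=0}$ still has bulk order $m_0>0$. Symmetrizing $M_{rs}$ in $J$ and $J'$ shows that $w_K\succeq w_{K=0}$. Replace the periodic sides of the film by phases fixed at zero, which changes $\ln Z$ by $O(n\sqrt N)$. Fixing phases at zero only increases the order [13]. Hence $m_i=\langle e^{\mathrm i\theta_i}\rangle\ge m_0$ at every site of the aligned film with weight $w_K$.

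Let $\tilde m_i=\langle e^{\mathrm i\theta'_i}\rangle$ refer to the displaced film with the same weight. For a contact $e=(i,j)$, take $B=e^{\mathrm i(\phi_i+\phi_j)}$. Expanding the sine into exponentials gives

$$|(\sin\phi_e,B)|=\tfrac12|m_i\tilde m_j-m_j\tilde m_i|,\qquad (B,B)=\langle e^{\mathrm i(\theta_i+\theta_j)}\rangle\le1 .$$

Equation (5) and the Schwarz inequality then yield

$$\langle\cos\theta_e\rangle-\langle\cos\theta'_e\rangle\ge\frac{m_0^4}{2}\left|\frac{\tilde m_i}{m_i}-\frac{\tilde m_j}{m_j}\right|^2. \tag{8}$$

Along a row, $\tilde m_i/m_i$ goes from $1$ to $e^{\mathrm iX}$ in $n+1$ steps. The right sides of Eq. (8) therefore add up to at least $2m_0^4\sin^2(X/2)/(n+1)$ per row, and $3N-O(n\sqrt N)$ rows avoid the sides. The left sides, summed over all contacts, equal $\partial G_{w_K}/\partial K$. Integrating over $K$ and using Eq. (6) proves (II), with $C=6K_0m_0^4$. The argument parallels the bound on the Ising surface tension in Ref. [16].

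Suppose now that the wall is held by a spring of stiffness $k<2G(\pi)/\pi^2$, with its free end at $\pi$. Its free energy $G(X)+k(X-\pi)^2/2$ is then higher at $X=\pi$ than at $0$ and $2\pi$. This bistability is the usual Prandtl–Tomlinson mechanism for SSM. By (II), a crystalline film has it for stiffnesses up to order $N/n$.

We turn to shear. The free end of the spring moves as $Y=vt$, with $v>0$. We take the lengths and states of the contacts to equilibrate rapidly. Each contact also carries a dashpot $\gamma$ and the corresponding thermal noise, so damping depends only on relative velocities. With $q=(\theta,X)$, the overdamped equation of motion is

$$\Gamma\dot q=-\nabla E+\text{noise},\qquad E=H+\tfrac k2(X-Y)^2,\qquad \xi\cdot\Gamma\xi=\gamma\sum_e\xi_e^2 . \tag{9}$$

The noise has covariance $2\Gamma\delta(t-t')$. Here $\xi_e$ is the difference of $\xi$ across $e$, with $\xi=0$ on the lower wall and $\xi=\xi_X$ on the upper one. The system starts in equilibrium.

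Let $F(t)$ be the mean of the spring force $k(Y-X)$. Let $R(t)$ be the quadratic Wasserstein distance between the actual distribution of this force and its equilibrium distribution at the same $Y$. Define

$$\lambda=6\pi\kappa z,\qquad k_c=\tfrac14N\lambda^{n+1},\qquad \Gamma_0=\frac{3N\gamma}{n+1}.$$

The last quantity is the Couette friction coefficient of the dashpots alone.

**(III)** *If $\lambda<1$, then $|G''|\le k_c$. If also $k>k_c$, then for all $n$, $N$, $v$ and $t$,*

$$\Big[\frac1t\int_0^tR^2\,dt'\Big]^{1/2}\le\zeta v,\qquad \zeta=\Gamma_0\,\frac{1+\lambda^2/(1-\lambda)^2}{(1-k_c/k)^2}. \tag{10}$$

*Every long-time limit $\bar F$ of the time average of $F$ satisfies*

$$\Gamma_0v\le\bar F\le\zeta v . \tag{11}$$

The proof constructs a velocity field that carries the equilibrium state of the film along with the wall, and then shows that its viscous cost bounds the true dissipation. Such fields appear in escorted free energy calculations and in linear response theory [17]. Here we need a bound on the field that is uniform in the size of the system.

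We first bound $U''$. Put $u=1-\cos\theta$ and $g=1-1/w\le ze^{-\kappa u}$. Then

$$U''=\kappa g\,[\cos\theta-\kappa(1-g)\sin^2\theta].$$

Clearly $U''\le\kappa z$. Since $\sin^2\theta\le2u$ and $-\cos\theta\le u/2$, we also have $-U''\le\kappa z\cdot\frac52\kappa ue^{-\kappa u}<\kappa z$. An arc is at most $\pi/2$ times its chord, so

$$|U'(\theta+r)-U'(\theta)|\le\Lambda\,\ell(r),\qquad \ell(r)=2|\sin(r/2)|,\qquad \Lambda=\lambda/12 . \tag{12}$$

Choose numbers $c_l$, one for each layer, with $c_0=0$ and $c_{n+1}=1$. Let $c_i$ be the value at site $i$, and $c_e$ the difference across $e$. Define the stress

$$\tau_c=\sum_ec_eU'(\theta_e)=\partial_XH+\sum_ic_i\,\partial_iH .$$

In the equilibrium distribution $\rho_X=e^{-H}/Z(X)$ we have $\langle\partial_iH\rangle=0$, so $\langle\tau_c\rangle=G'$ for every choice of $c$. The equation

$$\mathcal L\chi\equiv\sum_i\big(\partial_i^2\chi-\partial_iH\,\partial_i\chi\big)=\tau_c-G' \tag{13}$$

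has a smooth solution on the torus of phases, because its right side has zero mean. Substitution shows that $\xi_i=c_i+\partial_i\chi$ satisfies

$$\partial_X\rho_X+\sum_i\partial_i(\rho_X\xi_i)=0 . \tag{14}$$

We estimate $\chi$ by comparing two configurations. This is the analytic form of reflection coupling, used here under a condition of Dobrushin type [18]. Let $\delta_i$ be the supremum of $|\chi(\theta)-\chi(\theta')|/\ell(r)$ over pairs that differ only at site $i$, with $r=\theta_i-\theta'_i\in(0,2\pi)$. Then $|\partial_i\chi|\le\delta_i$. We set $\delta=0$ on the walls.

Let $\delta_i^\epsilon$ be the same supremum with $\ell+\epsilon$ in the denominator. If it is nonzero, the function $\chi(\theta)-\chi(\theta')-\delta_i^\epsilon[\ell(r)+\epsilon]$ attains its maximum, zero, at some $r\in(0,2\pi)$. At this maximum:

- Shifting both configurations together shows that their gradients of $\chi$ coincide, and that $\partial_j^2\chi(\theta)\le\partial_j^2\chi(\theta')$ for $j\ne i$.
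- Shifting $\theta_i$ and $\theta_i'$ in opposite directions gives $\partial_i^2\chi(\theta)-\partial_i^2\chi(\theta')\le-\delta_i^\epsilon\ell(r)$.

Together with Eq. (12), these facts give

$$\mathcal L\chi(\theta)-\mathcal L\chi(\theta')\le\ell(r)\Big[-\delta_i^\epsilon+6\Lambda\delta_i+\Lambda\sum_{j\sim i}\delta_j\Big],$$

where the sum runs over the six neighbors of $i$. By Eqs. (12) and (13), the left side is at least $-\ell(r)\Lambda\sum_{e\ni i}|c_e|$. Divide by $\ell(r)$ and let $\epsilon\to0$. If $d_l$ is the largest $\delta_i$ in layer $l$, we obtain

$$(4-2\lambda)\,d_l\le\lambda\big(d_{l-1}+d_{l+1}+|c_l-c_{l-1}|+|c_{l+1}-c_l|\big). \tag{15}$$

We use Eq. (15) twice. First take $c_l=0$ for $l\le n$. The source term is then equivalent to setting $d_{n+1}=1$. The sequence $\lambda^{n+1-l}$ satisfies the reverse inequality, because $1+\lambda^2\le4-2\lambda$. Since $2\lambda<4-2\lambda$, the discrete maximum principle gives $d_l\le\lambda^{n+1-l}$.

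Now $G'=\langle\tau\rangle$, where $\tau$ is the sum of $U'$ over the contacts with the lower wall. This sum involves only the first layer and has no explicit dependence on $X$. Equation (14) therefore gives

$$|G''|=\Big|\Big\langle\sum_i\xi_i\,\partial_i\tau\Big\rangle\Big|\le3N\Lambda\lambda^n=k_c .$$

Next take $c_l=l/(n+1)$. Applying Eq. (15) to the largest $d_l$ gives $d_l\le\lambda/[2(1-\lambda)(n+1)]$. Extend $\xi$ by $\xi_X=1$. In $\sum_e\xi_e^2$, the cross terms between $c$ and $\nabla\chi$ cancel along each row. Hence, in every configuration,

$$\xi\cdot\Gamma\xi\le\zeta_0\equiv\Gamma_0\Big[1+\frac{\lambda^2}{(1-\lambda)^2}\Big]. \tag{16}$$

Let $\mu_t$ be the distribution of $q$, and let $\mu^{\rm eq}\propto e^{-E}$ be the equilibrium distribution at $Y=vt$. Put $f=\mu_t/\mu^{\rm eq}$ and define

$$S=\int\mu_t\ln f\ \ge0,\qquad I=\int\mu^{\rm eq}\,\frac{\nabla f\cdot\Gamma^{-1}\nabla f}{f}.$$

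The Fokker–Planck equation $\partial_t\mu_t=\nabla\cdot(\mu_t\Gamma^{-1}\nabla\ln f)$ gives the entropy balance

$$\dot S=v\,(F-F^{\rm eq})-I . \tag{17}$$

The equilibrium force $F^{\rm eq}(Y)$ is the derivative of a periodic free energy, so its long-time average vanishes.

The ratio of the actual and equilibrium distributions of $X$ alone is $\bar f(X)=\int f\rho_X\,d\theta$. By Eq. (14), $\bar f'=\int(\xi\cdot\nabla f)\,\rho_X\,d\theta$, where the gradient includes $X$. The Schwarz inequality and Eq. (16) give

$$I_X\equiv\big\langle\bar f'^{\,2}/\bar f\big\rangle_{\rm eq}\le\zeta_0I .$$

We now use a standard consequence of the Bakry–Émery and Otto–Villani theorems [19]. If a reference density $e^{-\Phi}$ has $\Phi''\ge b>0$, the Wasserstein distance to it is at most $\sqrt{I_X}/b$. Here $\Phi=G+k(X-Y)^2/2$, so we may take $b=k-k_c$. Multiplying by $k$ to convert positions into forces, we find $R^2\le\zeta I$.

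Also $|F-F^{\rm eq}|\le R$. Integrating Eq. (17), with $S(0)=0$ and $S(t)\ge0$, gives

$$\int_0^tR^2\le\zeta\int_0^tI\le\zeta v\int_0^tR\le\zeta v\Big(t\int_0^tR^2\Big)^{1/2}.$$

This proves Eq. (10) and the upper bound in Eq. (11).

For the lower bound, note that $\Gamma c$ has only an $X$ component, equal to $\Gamma_0$, when $c$ is the linear profile. Projecting Eq. (9) on $c$ gives

$$\Gamma_0\frac{d\langle X\rangle}{dt}=F-\langle\tau_c\rangle_t=-\int\mu_t\,c\cdot\nabla\ln f .$$

Since $\tau_c$ is bounded and $F=k(vt-\langle X\rangle)$, the first equality shows that $F$ stays bounded. Hence $\langle X\rangle/t\to v$. The second equality and the Schwarz inequality give $I\ge\Gamma_0(d\langle X\rangle/dt)^2$. Integrating Eq. (17) then yields $\bar F\ge\Gamma_0v$, and (III) is proved.

This lower bound holds for every $z$. The whole proof of (III) is also unchanged if each wall contact has an arbitrary fixed phase offset, so it covers mismatched and disordered walls.

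Equation (11) excludes a finite friction force as $v\to0$, and Eq. (10) excludes SSM in the force trace itself. Indeed, the equilibrium force has variance at most $k^2/(k-k_c)$, and its mean is a smooth periodic function bounded by $\pi k_c$. At fixed $k/N$, the force per site follows this reversible curve with a root-mean-square error $O(v)+O(N^{-1/2})$. Some condition on the spring is needed for aligned walls, since $G>0$, in agreement with Ref. [9]. The stiffness required falls from order $N/n$ or more in the crystal to at most $N\lambda^{n+1}/4$.

Expansive freezing brings the film into this regime. Start from any liquid state with $\Delta=\Delta(P)>0$, however close to the melting line. Suppose that $\Delta(p)\ge\Delta$ for $p\ge P$, which is automatic for the ramp model of Eq. (3). Since $z(P)<e^\kappa$, Eq. (2) gives

$$\lambda\le\tfrac12\,e^{-(L-L_*)\Delta/T},\qquad L_*=\frac{T}{\Delta}\big[\kappa+\ln(12\pi\kappa)\big]. \tag{18}$$

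For every load $L\ge L_*$, every thickness and every area, a stiff spring ($k/k_c\to\infty$) therefore measures

$$1\le\frac{\bar F}{\Gamma_0v}\le1+e^{-2(L-L_*)\Delta/T}\le2 . \tag{19}$$

The ratio in Eq. (19) is the effective viscosity in units of its bare value. The bulk liquid obeys the same lower bound. If $\gamma$ is independent of pressure, the film is thus at most twice as viscous as the bulk. This may be compared with the factor of at most three found at one state point in Ref. [3]. Result (I) also accounts qualitatively for the reversal seen there in the runs at fixed gap. Those runs probe a reduced local pressure, which lowers the barrier at **A** and raises it at **B**.

These statements are theorems for the lattice model, and not for the continuum particles of Ref. [3] or for real water. The film stays layered and its motion is overdamped. Squeeze-out is not described, although Eq. (19) holds for whichever $n\ge1$ remains. All contacts are equivalent and bear load; in an anisotropic crystal, the bulk volume change alone need not determine the behavior. The dynamical bounds require $\lambda<1$, so for $L<L_*$ we may have only the static results. For the crystal we have bounded the barrier, but not the sliding force.

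In summary, within this family of models the sign of the volume change on freezing decides whether load raises or lowers the barrier to sliding. When freezing is expansive, a load of order $T/\Delta$ produces a film with viscous friction at all velocities, whatever its thickness and area. Beyond that load, the bounds on its excess viscosity and on the stiffness needed to avoid SSM decrease exponentially.

---

[1] P. A. Thompson and M. O. Robbins, Science **250**, 792 (1990).

[2] U. Raviv, P. Laurat, and J. Klein, Nature **413**, 51 (2001).

[3] E. A. Jagla, Phys. Rev. Lett. **88**, 245504 (2002); arXiv:cond-mat/0112108.

[4] E. A. Jagla, Braz. J. Phys. **34**, 17 (2004).

[5] W. Chen, A. S. Foster, M. J. Alava, and L. Laurson, Phys. Rev. Lett. **114**, 095502 (2015); A. S. de Wijn and L. G. M. Pettersson, Phys. Rev. B **95**, 165433 (2017).

[6] A. Vanossi, A. Benassi, N. Varini, and E. Tosatti, Phys. Rev. B **87**, 045412 (2013).

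[7] D. Mandelli, W. Ouyang, O. Hod, and M. Urbakh, Phys. Rev. Lett. **122**, 076102 (2019).

[8] I. S. Aranson, L. S. Tsimring, and V. M. Vinokur, Phys. Rev. B **65**, 125402 (2002).

[9] M. H. Müser and M. O. Robbins, Phys. Rev. B **61**, 2335 (2000).

[10] H. Yoshino *et al.*, arXiv:0709.3883; R. M. L. Evans *et al.*, Phys. Rev. Lett. **114**, 138301 (2015).

[11] G. A. Baker and J. W. Essam, Phys. Rev. Lett. **24**, 447 (1970).

[12] S. Sastry, P. G. Debenedetti, F. Sciortino, and H. E. Stanley, Phys. Rev. E **53**, 6144 (1996).

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); A. Messager, S. Miracle-Solé, and C. Pfister, *ibid.* **58**, 19 (1978).

[14] D. Wells, Ph.D. thesis, Indiana University (1977).

[15] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[16] J. Bricmont, J. L. Lebowitz, and C. E. Pfister, Ann. N.Y. Acad. Sci. **337**, 214 (1980).

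[17] S. Vaikuntanathan and C. Jarzynski, Phys. Rev. Lett. **100**, 190601 (2008); A. Zhong and M. R. DeWeese, *ibid.* **133**, 057102 (2024). Upper bounds on dissipation under a curvature condition are given in arXiv:2612.41948; the potential $U$ used here is not convex.

[18] H. Ishii and P.-L. Lions, J. Differ. Equations **83**, 26 (1990); R. L. Dobrushin, Theory Probab. Appl. **13**, 197 (1968); A. Eberle, Probab. Theory Relat. Fields **166**, 851 (2016).

[19] D. Bakry and M. Émery, Lect. Notes Math. **1123**, 177 (1985); F. Otto and C. Villani, J. Funct. Anal. **173**, 361 (2000).
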